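\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\V}{\textnormal{V}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\numberwithin{equation}{section}

\title{On the order of the $\mu$-graphs of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number $c_2$ of common neighbours of two vertices at distance two in a distance-regular graph. Its relation to the parameter $b = b_1/(\theta_1+1)$, where $\theta_1$ is the second largest eigenvalue, is the subject of a problem of van Dam, Koolen and Tanaka, who ask for a bound on $c_2$ in terms of $b$ alone when the complement of the graph is connected. We solve this problem by proving that $c_2 \leq 10^7(b+1)^6$, whatever the diameter. Known families show that the exponent cannot be taken below $4$, and we obtain the exponent $4$ when the valency is large. We apply these results to geometric distance-regular graphs, and prove a conjecture of Lv and Koolen that the parameter $\tau_i$ is bounded in terms of $i$ and $b$.
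\end{abstract}

\maketitle

\section{Introduction}

We consider only finite undirected graphs without loops or multiple edges.

A connected graph $\Gamma$ of diameter $D \geq 2$ is \emph{distance-regular} if there are constants $b_i$ and $c_i$ such that, whenever $x$ and $y$ are at distance $i$, the vertex $y$ has $b_i$ neighbours at distance $i+1$ from $x$ and $c_i$ neighbours at distance $i-1$ from $x$. Such a graph is regular of valency $k = b_0$ and has $D+1$ distinct eigenvalues $k = \theta_0 > \theta_1 > \dots > \theta_D$. The neighbours of a vertex induce a \emph{local graph}, and the common neighbours of two vertices at distance two induce a \emph{$\mu$-graph}, which has order $c_2$. We write
	\[ b := \frac{b_1}{\theta_1+1}. \]
By a result of Terwilliger \cite[Theorem 4.4.3]{BCN}, no local graph has an eigenvalue less than $-b-1$. The parameter $b$ equals $1$ for the Johnson and Hamming graphs, and equals $q$ for the Grassmann and bilinear forms graphs over a field of order $q$.

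A graph is \emph{coconnected} if its complement is connected. (The only distance-regular graphs which are not coconnected are complete multipartite.) Problem 66 in the survey of van Dam, Koolen and Tanaka \cite{DKT} asks for a proof that $c_2$ is bounded by a function of $b$ for all coconnected distance-regular graphs; it is restated as \cite[Problem 5]{LK}. For $D = 2$ this is the $\mu$-bound proved by Neumaier \cite{Neumaier} in 1979. For larger diameter, bounds have been obtained under further hypotheses by Tan, Koolen, Cao and Park \cite{TKCP} for thin $Q$-polynomial graphs, and by Koolen, Lv, Park and Yang \cite{KLPY} for graphs with classical parameters. The results of Koolen and Bang \cite{KB} bound $c_2$ in terms of $\theta_D$. This does not settle the problem, since $|\theta_D|$ grows with $D$ in each of the four families named above while $b$ stays fixed.

Our first result solves the problem in general, with a polynomial bound.

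\begin{theorem} \label{main:c2}
Assume that $\Gamma$ is a coconnected distance-regular graph of diameter $D \geq 2$ and valency $k$. Then the following hold:
	\begin{enumerate}[(1)]
	\item \label{main:six} $c_2 \leq 10^7(b+1)^6$.
	\item \label{main:four} If $k \geq 10^{13}(b+1)^{11}$, then $c_2 \leq 324(b+1)^4$.
	\end{enumerate}
\end{theorem}

We have not tried to optimise the constants. The exponent in part (\ref{main:six}) cannot be replaced by a number less than $4$, nor by a number less than $3$ if we insist that $D \geq 3$ (see Proposition \ref{prop:examples}).

A clique of $\Gamma$ has at most $1 + k/|\theta_D|$ vertices, and is a \emph{Delsarte clique} if it has exactly this many. The graph is \emph{geometric} if it has a set $\mathcal{C}$ of Delsarte cliques such that each edge lies in exactly one of them. In that case, for $x$ and $y$ at distance $i$, the number $\tau_i$ of members of $\mathcal{C}$ which contain $y$ and are at distance $i-1$ from $x$ depends only on $i$ (see \cite[Section 4]{KB}). Lv and Koolen \cite[Conjecture 4]{LK} conjectured that if $D \geq 3$ then $\tau_i$ is bounded by a function of $i$ and $b$. We use Theorem \ref{main:c2} to prove this, together with a version for graphs which need not be geometric.

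\begin{theorem} \label{main:tau}
Assume that $\Gamma$ is distance-regular with diameter $D \geq 3$ and valency $k$. Let $1 \leq i \leq D$, and put $f(i,b) := 10^{10}\,12^{2i}\,(b+1)^{2i+8}$. Then the following hold:
	\begin{enumerate}[(1)]
	\item \label{tau:general} $k - b_i \leq f(i,b) \cdot k/|\theta_D|$.
	\item \label{tau:geometric} If $\Gamma$ is geometric, then $\tau_i \leq f(i,b)$.
	\end{enumerate}
\end{theorem}

The Grassmann graphs show that $f$ must be exponential in $i$. For $i = D$, part (\ref{tau:general}) bounds $|\theta_D|$ in terms of $D$ and $b$. Whether there is such a bound is \cite[Problem 1]{LK}, which Hong, Hu and Lv \cite{HHL} have recently resolved, and we claim no priority for that case. The point of Theorems \ref{main:c2} and \ref{main:tau} is that their bounds do not involve $D$.

We study $\mu$-graphs through local graphs, as in the work of Amarra, Jin and Praeger \cite{AJP} on locally grid graphs, which builds on that of Blokhuis and Brouwer \cite{BB}. In their setting the valency of a vertex in a $\mu$-graph is read off from the local graph at that vertex, and is always $2$ \cite[Lemma 2.1]{AJP}. A vertex outside a maximal clique has $0$ or $2$ neighbours in it, and this allows the $\mu$-graphs to be analysed one clique at a time \cite[Lemma 4.4 and Section 5]{AJP}. We show that these facts survive, in approximate form, when the grid is replaced by a graph with smallest eigenvalue at least $-b-1$. It follows that some $\mu$-graph has small average valency, unless $k$ is small compared with $c_2$. On the other hand, the eigenvalue $\theta_1$ forces the average valency of every $\mu$-graph to be at least of order $c_2/b$. The case where $k$ is small is treated by comparing two estimates for the spectrum of a local graph.

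We do not determine the best possible exponent.

\begin{problem}
Decide whether there is a constant $C$ such that $c_2 \leq C(b+1)^4$ for every coconnected distance-regular graph.
\end{problem}

Section \ref{sec:prelims} fixes notation and collects the standard results that we need, and Section \ref{sec:examples} gives the examples referred to above. In Section \ref{sec:basics} we derive the consequences of the eigenvalue $\theta_1$ for $\mu$-graphs and local graphs. Section \ref{sec:cliques} concerns maximal cliques in graphs with bounded smallest eigenvalue. We prove Theorem \ref{main:c2} in Section \ref{sec:large}, and then apply it to prove Theorem \ref{main:tau}.

\section{Preliminaries} \label{sec:prelims}

Let $\Gamma$ be distance-regular with diameter $D$ and valency $k$. We write $d(x,y)$ for the distance between vertices $x$ and $y$, and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, with $\Gamma(x) = \Gamma_1(x)$. The subgraph induced on a set $S$ is denoted by $[S]$, and if $d(x,z) = 2$ then $\mu(x,z) := [\Gamma(x) \cap \Gamma(z)]$. Put $a_i := k - b_i - c_i$, where $c_0 = b_D = 0$. Each local graph $[\Gamma(x)]$ is regular of valency $a_1$ on $k$ vertices, and $|\Gamma_2(x)| = kb_1/c_2$. If $D \geq 3$ then $c_2 \leq b_1$ by \cite[Proposition 4.1.6]{BCN}. From now on
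	\[ \theta := \theta_1 \quad \text{and} \quad \lambda := b+1. \]
The symbols $I$ and $J$ denote the identity and all-ones matrices, and $\circ$ denotes the entrywise product.

We quote two bounds.

\begin{theorem} \label{thm:quoted}
Let $\Gamma$ be distance-regular with diameter $D \geq 2$ and valency $k$.
	\begin{enumerate}[(1)]
	\item \label{delsarte} \cite[Proposition 4.4.6]{BCN} Every clique has at most $1 + k/|\theta_D|$ vertices.
	\item \label{neumaier} \cite{Neumaier} If $D = 2$, $\Gamma$ is coconnected, and $\theta_2 = -m$ is an integer, then $c_2 \leq m^3(2m-3)$.
	\end{enumerate}
\end{theorem}

\subsection{The standard representation}

Define $u_0, \ldots, u_D$ by $u_0 = 1$, $u_1 = \theta/k$ and
	\begin{equation} \label{eq:recurrence}
	c_i u_{i-1} + a_i u_i + b_i u_{i+1} = \theta u_i \quad (1 \leq i \leq D-1).
	\end{equation}
Projecting onto the $\theta$-eigenspace and rescaling gives a unit vector $\hat{x}$ for each vertex $x$, such that
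	\begin{equation} \label{eq:representation}
	\langle \hat{x}, \hat{y} \rangle = u_{d(x,y)} \quad \text{and} \quad \sum_{w \in \Gamma(y)} \hat{w} = \theta\hat{y}
	\end{equation}
for all $x$ and $y$; see \cite[Proposition 4.4.1]{BCN}. Let $A_x$ be the adjacency matrix of $[\Gamma(x)]$, and put $H_x := A_x + \lambda I$. The facts in the next lemma are well known, and we include the short proofs.

\begin{lemma} \label{lemma:basic}
Assume that $D \geq 3$. Then $0 < u_1 < 1$, and the following hold:
	\begin{enumerate}[(1)]
	\item \label{basic-b1} $3b_1 \geq k+1$. Hence $b > 1/3$ and $\lambda < 4b$.
	\item \label{basic-u1} If $k \geq 3\lambda^2$, then $u_1 \geq 1/(3\lambda)$.
	\item \label{basic-u2} $u_1 - u_2 = (1-u_1)/b > 0$, $\ 1 - u_2 = \lambda(u_1 - u_2)$, and $u_2 \leq u_1^2$.
	\item \label{basic-gram} The vectors $\hat{y}$, for $y \in \Gamma(x)$, have Gram matrix $u_2 J + (u_1-u_2)H_x$. Moreover $H_x$ is positive semidefinite, with largest eigenvalue $a_1 + \lambda$.
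	\end{enumerate}
\end{lemma}

\begin{proof}
The graph contains an induced path on four vertices, so $\theta > 0$ by interlacing, and $0 < u_1 < 1$.

Let $d(x,z) = 2$ and let $y$ be a vertex of $\mu(x,z)$. In $[\Gamma(y)]$ the vertices $x$ and $z$ have $a_1$ neighbours each and at most $c_2 - 1$ common neighbours. So $k \geq 2 + 2a_1 - (c_2-1)$. Since $a_1 = k - 1 - b_1$ and $c_2 \leq b_1$, we get $3b_1 \geq k+1 > \theta + 1$. This proves statement (\ref{basic-b1}). If $k \geq 3\lambda^2$ then $\theta = b_1/b - 1 \geq k/(3b) - 1 \geq k/(3\lambda)$, which is statement (\ref{basic-u1}).

Equation (\ref{eq:recurrence}) with $i = 1$ reads $1 + a_1u_1 + b_1u_2 = ku_1^2$. This gives both
	\[ b_1(u_1 - u_2) = (\theta+1)(1-u_1) \quad \text{and} \quad b_1u_2 \leq (k-1-a_1)u_1^2 = b_1u_1^2, \]
and statement (\ref{basic-u2}) follows. The formula for the Gram matrix is now immediate. The all-ones vector is an eigenvector of $H_x$ for its largest eigenvalue $a_1 + \lambda$, and on the orthogonal complement of this vector $H_x$ acts as a positive multiple of the Gram matrix. This proves statement (\ref{basic-gram}).
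\end{proof}

\section{Families of examples} \label{sec:examples}

The following known graphs limit how far Theorems \ref{main:c2} and \ref{main:tau} can be improved. They are not used in the proofs.

\begin{proposition} \label{prop:examples}
Let $q$ be a prime power.
	\begin{enumerate}[(1)]
	\item There is a coconnected distance-regular graph with $D = 2$, $b = q-1$ and $c_2 = b(b+1)^3$.
	\item If $q$ is odd, there is a distance-regular graph with $D = 3$, $b = (q-1)/2$ and $c_2 > 4b^3$.
	\item For each $D \geq 3$ there are geometric distance-regular graphs of diameter $D$ and arbitrarily large valency with $b = q$, $c_2 = (b+1)^2$ and $\tau_i = 1 + b + \dots + b^{i-1}$.
	\end{enumerate}
\end{proposition}

\begin{proof}
The complement of the point graph of a generalised quadrangle of order $(q,q^2)$ has $k = q^4$, $c_2 = q^4 - q^3$, $b_1 = (q-1)(q^2+1)$ and $\theta = q^2$. This gives statement (1). The unitary two-graph of Taylor \cite{Taylor} yields a graph with intersection array $(q^3, c, 1;\, 1, c, q^3)$, where $c = (q-1)(q^2+1)/2$, and with eigenvalues $q^3$, $q^2$, $-1$ and $-q$. Here $b = (q-1)/2$ and $c_2 = b((2b+1)^2+1)$, so statement (2) holds. For statement (3) take the Grassmann graphs $J_q(n,D)$ with $n \geq 2D$; see \cite[Section 9.3]{BCN} and \cite[Section 2]{LK}.
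\end{proof}

\section{Basic properties of $\mu$-graphs and local graphs} \label{sec:basics}

In this section $\Gamma$ is distance-regular with $D \geq 3$ and $k \geq 3\lambda^2$. Thus $k \geq 6$ and $\theta \geq k/(3\lambda)$ by Lemma \ref{lemma:basic}.

Our first lemma says that a large $\mu$-graph is dense. It is a Gram matrix argument of the kind used in \cite[Section 4.4]{BCN}.

\begin{lemma} \label{lemma:dense}
If some $\mu$-graph of $\Gamma$ has average valency $\kappa$, then $c_2 \leq 18\lambda(\kappa + \lambda)$.
\end{lemma}

\begin{proof}
Let the $\mu$-graph be $\mu(x,z)$, and let $g$ be the mean of the vectors $\hat{y}$ over its vertices $y$. By Lemma \ref{lemma:basic} (\ref{basic-gram}),
	\[ \|g\|^2 = u_2 + (u_1-u_2)\,\frac{\kappa+\lambda}{c_2}. \]
Also $\langle g, \hat{x} + \hat{z} \rangle = 2u_1 > 0$ and $\|\hat{x} + \hat{z}\|^2 = 2(1+u_2)$. So $1 + u_2 > 0$, and $\|g\|^2 \geq 2u_1^2/(1+u_2)$ by the Cauchy--Schwarz inequality. Using Lemma \ref{lemma:basic} (\ref{basic-u2}) we obtain
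	\[ (u_1-u_2)\,\frac{\kappa+\lambda}{c_2} \geq \frac{2u_1^2}{1+u_2} - u_1^2 = \frac{u_1^2(1-u_2)}{1+u_2} \geq \frac{\lambda u_1^2}{2}\,(u_1-u_2). \]
Since $u_1 \geq 1/(3\lambda)$, the result follows.
\end{proof}

For the rest of the section fix a vertex $x$ and write $H = H_x$. Let $h_1 \geq \dots \geq h_k \geq 0$ be the eigenvalues of $H$, with orthonormal eigenvectors $\varphi_1, \ldots, \varphi_k$ chosen so that $\varphi_1$ is constant. Note that $\sum_j h_j = \lambda k$. We estimate these eigenvalues in two ways. The first estimate uses the fact that few vertices lie within distance two of $x$ when $c_2$ is large.

\begin{lemma} \label{lemma:upper}
We have
	\[ \sum_{j=2}^k \frac{h_j}{\lambda k + a_1h_j} \leq \frac{36\lambda^3}{c_2}. \]
\end{lemma}

\begin{proof}
Let $B = \{x\} \cup \Gamma(x) \cup \Gamma_2(x)$. As $c_2 \leq b_1 \leq k-1$, we have $|B| = 1 + k + kb_1/c_2 \leq 2k^2/c_2$. Let $F$ be the submatrix of the adjacency matrix of $\Gamma$ with rows indexed by $\Gamma(x)$ and columns by $B$. Every neighbour of a vertex of $\Gamma(x)$ lies in $B$, so counting common neighbours gives
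	\[ FF^{\top} = (k-c_2)I + (a_1-c_2)A_x + c_2J. \]
Hence the row vectors $\varphi_j^{\top}F$, for $j \geq 2$, are pairwise orthogonal, and
	\begin{equation} \label{eq:sigma}
	\|\varphi_j^{\top}F\|^2 = k - c_2 + (a_1-c_2)(h_j-\lambda) \leq k + (\lambda-1)c_2 + a_1h_j \leq \lambda k + a_1h_j.
	\end{equation}

Let $U$ be the matrix with rows $\hat{w} - \hat{x}$, for $w \in B$. By Lemma \ref{lemma:basic} (\ref{basic-u2}), each row has squared length at most $2(1-u_2) = 2\lambda(u_1-u_2)$. By (\ref{eq:representation}), the row of $FU$ indexed by $y$ is $\theta\hat{y} - k\hat{x}$. For $j \geq 2$ the entries of $\varphi_j$ sum to zero, so $\varphi_j^{\top}FU = \theta\sum_y \varphi_j(y)\hat{y}$. Lemma \ref{lemma:basic} (\ref{basic-gram}) now gives
	\[ \|\varphi_j^{\top}FU\|^2 = \theta^2(u_1-u_2)h_j. \]
In particular $h_j = 0$ whenever $\varphi_j^{\top}F = 0$. Apply Bessel's inequality to each column of $U$ and the nonzero vectors among the $\varphi_j^{\top}F$, and sum over the columns. In view of (\ref{eq:sigma}) this yields
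	\[ \sum_{j=2}^k \frac{\theta^2(u_1-u_2)h_j}{\lambda k + a_1h_j} \leq \tr(UU^{\top}) \leq 2\lambda(u_1-u_2)\,\frac{2k^2}{c_2}. \]
The lemma follows since $\theta \geq k/(3\lambda)$.
\end{proof}

The second estimate says that $H$ is far from having rank $\sqrt{k/2}$. It is an approximate form of the absolute bound for two-distance sets. Entrywise products are used in a similar way in \cite{JMTZ}.

\begin{lemma} \label{lemma:lower}
Let $n = \lfloor \sqrt{k/2} \rfloor$. Then $\sum_{j > n} h_j \geq bk/4$, and $h_j \leq \lambda\sqrt{2k}$ for all $j > n$.
\end{lemma}

\begin{proof}
The second assertion holds because $(n+1)h_{n+1} \leq \lambda k$. For the first, let $H' = \sum_{j \leq n} h_j\varphi_j\varphi_j^{\top}$, and put
	\[ R := H \circ H - H' \circ H' = (H - H') \circ (H + H'). \]
The two factors on the right are positive semidefinite, and hence so is $R$. The diagonal entries of $H + H'$ are at most $2\lambda$, so $\tr R \leq 2\lambda\sum_{j>n} h_j$.

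Since $A_x$ has entries $0$ and $1$, we have $H \circ H = A_x + \lambda^2 I = H + \lambda bI$. The matrix $H' \circ H'$ has rank at most $n^2 \leq k/2$, and every unit vector $\varphi$ in its kernel satisfies $\varphi^{\top}R\varphi \geq \lambda b$. Therefore $\tr R \geq \lambda bk/2$, and the first assertion follows.
\end{proof}

\begin{corollary} \label{cor:dichotomy}
The following hold:
	\begin{enumerate}[(1)]
	\item \label{a1-small} If $a_1^2 < 8kc_2$, then $c_2 \leq 10^7\lambda^6$.
	\item \label{a1-large} If $a_1^2 \geq 8kc_2$, then $c_2^3 \leq 5 \cdot 10^4\lambda^6k$.
	\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that $a_1^2 < 8kc_2$. The integer $n$ in Lemma \ref{lemma:lower} is at least $1$, so Lemmas \ref{lemma:upper} and \ref{lemma:lower} together with $\lambda < 4b$ give
	\[ \frac{36\lambda^3}{c_2} \geq \frac{bk/4}{\lambda k + a_1\lambda\sqrt{2k}} \geq \frac{1}{16\big(1 + a_1\sqrt{2/k}\big)} \geq \frac{1}{80\sqrt{c_2}}. \]
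Hence $c_2 \leq 2880^2\lambda^6$, which proves statement (\ref{a1-small}).

Suppose now that $a_1^2 \geq 8kc_2$. Then $a_1 > 2c_2$. We claim that $[\Gamma(x)]$ contains a clique with at least $a_1/2 + 1$ vertices. Fix $z \in \Gamma(x)$ and let $X = \Gamma(x) \cap \Gamma(z)$, so that $|X| = a_1$. For $y \in X$ let $e(y)$ be the number of vertices of $X \setminus \{y\}$ which are not adjacent to $y$. As $[\Gamma(x)]$ has valency $a_1$, the number $e(y)$ is also the number of neighbours of $y$ in $\Gamma(x) \cap \Gamma_2(z)$. Each vertex of the latter set has at most $c_2$ neighbours in $X$, so
	\[ \sum_{y \in X} e(y) \leq kc_2 \leq a_1^2/8. \]
Thus at least $a_1/2$ vertices $y \in X$ satisfy $e(y) \leq a_1/4$. If two of them were non-adjacent, they would have at least $a_1/2 > c_2$ common neighbours in $X$, which is impossible. So these vertices form a clique with $z$, and the claim holds.

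The vectors which are supported on this clique and have coordinate sum zero form a space of dimension at least $a_1/2$. This space is orthogonal to $\varphi_1$, and each unit vector $\varphi$ in it satisfies $\varphi^{\top}H\varphi = \lambda - 1 = b$. So at least $a_1/2$ of the numbers $h_2, \ldots, h_k$ are at least $b$. The function $h \mapsto h/(\lambda k + a_1h)$ is increasing, and Lemma \ref{lemma:upper} gives
	\[ \frac{36\lambda^3}{c_2} \geq \frac{a_1}{2} \cdot \frac{b}{\lambda k + a_1b} \geq \frac{a_1b}{4\lambda k} \geq \frac{a_1}{16k}. \]
Therefore $8kc_2 \leq a_1^2 \leq 576^2\lambda^6k^2/c_2^2$. Since $576^2/8 = 41472$, statement (\ref{a1-large}) follows.
\end{proof}

\section{Results on maximal cliques} \label{sec:cliques}

In this section $\lambda > 1$ and $c \geq 12\lambda^3$ are real numbers, and $\Delta$ is any graph such that
	\begin{enumerate}[(i)]
	\item the smallest eigenvalue of $\Delta$ is at least $-\lambda$; and
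	\item any two distinct non-adjacent vertices have at most $c$ common neighbours.
	\end{enumerate}
By (i) there are vectors $p_w$, for $w \in \V(\Delta)$, such that $\|p_w\|^2 = \lambda$ and, for distinct $w$ and $w'$, the inner product $\langle p_w, p_{w'} \rangle$ is $1$ if they are adjacent and $0$ otherwise. For a nonempty set $S$ of vertices let $p_S$ be the mean of the vectors $p_w$ with $w \in S$. If $S$ is a clique then
	\begin{equation} \label{eq:clique}
	\|p_S\|^2 = 1 + \frac{\lambda-1}{|S|}.
	\end{equation}

We call a maximal clique \emph{large} if it has more than $2c$ vertices. The large cliques take the place of the rows and columns of a grid, and the next lemma replaces the facts that a vertex of a grid lies in two maximal cliques and has one neighbour in each of the others. The argument for statement (\ref{clique-outside}) is known; compare \cite{GKP} and \cite[Section 3]{LK}.

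\begin{lemma} \label{lemma:cliques}
The following hold:
	\begin{enumerate}[(1)]
	\item \label{clique-outside} A vertex outside a large clique has at most $2\lambda^2$ neighbours in it.
	\item \label{clique-number} Each vertex lies in at most $2\lambda$ large cliques.
	\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a large clique and $w \notin Q$. Let $S$ be the set of neighbours of $w$ in $Q$, which we may assume is nonempty, and let $T = Q \setminus S$. By maximality $T \neq \varnothing$, so $|S| \leq c$ by (ii), and hence $|T| > |S|$. Now $\langle p_w, p_S - p_T \rangle = 1$ and $\langle p_S, p_T \rangle = 1$. So (\ref{eq:clique}) gives
	\[ 1 \leq \lambda\|p_S - p_T\|^2 = \lambda(\lambda-1)\left(\frac{1}{|S|} + \frac{1}{|T|}\right) \leq \frac{2\lambda^2}{|S|}. \]
This proves statement (\ref{clique-outside}).

Let $Q$ and $Q'$ be distinct large cliques. Applying statement (\ref{clique-outside}) to a vertex of $Q \setminus Q'$ shows that $|Q \cap Q'| \leq 2\lambda^2$. Moreover $\langle p_w, p_{Q'} \rangle$ is at most $2\lambda^2/|Q'|$ if $w \notin Q'$, and equals $1 + (\lambda-1)/|Q'|$, which lies between $1$ and $3/2$, if $w \in Q'$. Averaging over $w \in Q$ gives
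	\[ \langle p_Q, p_{Q'} \rangle \leq \frac{2\lambda^2}{|Q'|} + \frac{3\lambda^2}{|Q|} \leq \frac{3\lambda^2}{c} \leq \frac{1}{4\lambda}. \]
Suppose that $z$ lies in the distinct large cliques $Q_1, \ldots, Q_n$, and put $g = \sum_i p_{Q_i}$. Then $\langle p_z, g \rangle \geq n$, and $\|p_{Q_i}\|^2 \leq 3/2$ for each $i$. Hence
	\[ n^2 \leq \lambda\|g\|^2 \leq \frac{3\lambda n}{2} + \frac{n^2}{4}, \]
and $n \leq 2\lambda$. This proves statement (\ref{clique-number}).
\end{proof}

We call an edge \emph{loose} if it lies in no large clique. The last step in the following proof is the clique argument of Bose and Laskar \cite{BL}.

\begin{lemma} \label{lemma:loose}
Each vertex of $\Delta$ lies on at most $96\lambda^2c$ loose edges.
\end{lemma}

\begin{proof}
Let $X$ be the set of vertices joined to a given vertex $z$ by a loose edge, and suppose that $n := |X| > 96\lambda^2c$. No clique contained in $X$ has more than $2c$ vertices, since together with $z$ it would lie in a large clique.

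Let $Y_0$ be the set of vertices of $X$ with fewer than $n/(4\lambda)$ neighbours in $X$. If $Y_0$ is nonempty then $\langle p_z, p_{Y_0} \rangle = 1$, and so
	\[ 1 \leq \lambda\|p_{Y_0}\|^2 \leq \frac{\lambda}{|Y_0|}\left(\lambda + \frac{n}{4\lambda}\right). \]
Thus $|Y_0| \leq \lambda^2 + n/4 \leq n/2$, and the set $Y := X \setminus Y_0$ has at least $n/2$ vertices.

Suppose that $Y$ contains $t = \lceil 8\lambda \rceil$ pairwise non-adjacent vertices. Counting their neighbours in $X$, and using (ii) and $t \leq 9\lambda$, we get
	\[ n \geq \frac{tn}{4\lambda} - \binom{t}{2}c \geq 2n - 41\lambda^2c, \]
contrary to the assumption on $n$. So a largest independent subset $W$ of $Y$ has fewer than $8\lambda$ vertices.

Each vertex of $Y \setminus W$ has a neighbour in $W$, and by (ii) at most $\binom{|W|}{2}c \leq 32\lambda^2c$ of them have more than one. For $w \in W$, the vertices of $Y \setminus W$ whose only neighbour in $W$ is $w$ form a clique together with $w$, since two non-adjacent ones could replace $w$ to give a larger independent set. Therefore
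	\[ n/2 \leq |Y| \leq 32\lambda^2c + 8\lambda \cdot 2c \leq 48\lambda^2c, \]
a contradiction.
\end{proof}

Let $P(\Delta)$ be the number of ordered triples $(x,w,z)$ of vertices such that $x$ and $z$ are distinct and non-adjacent, and $w$ is adjacent to both.

\begin{corollary} \label{cor:paths}
Assume that $\Delta$ has $k$ vertices, is regular of valency $a$, and has a largest clique of size $\omega$. Then:
	\begin{enumerate}[(1)]
	\item \label{paths-valency} $a \leq 2\lambda\omega + 96\lambda^2c$; and
	\item \label{paths-count} $P(\Delta) \leq 8\lambda^3k(k-1-a) + 96^2\lambda^4c^2k$.
	\end{enumerate}
\end{corollary}

\begin{proof}
Statement (\ref{paths-valency}) is immediate from Lemma \ref{lemma:cliques} (\ref{clique-number}) and Lemma \ref{lemma:loose}.

Consider the triples $(x,w,z)$ for which $x$ and $w$ lie in a common large clique $Q$. There are $k(k-1-a)$ choices for $(x,z)$, and then at most $2\lambda$ choices for $Q$. Since $z$ is not adjacent to $x$ it lies outside $Q$, so there are at most $2\lambda^2$ choices for $w$. This gives at most $4\lambda^3k(k-1-a)$ triples, and the same bound holds with $x$ and $z$ interchanged. In every remaining triple both edges are loose. By Lemma \ref{lemma:loose} there are at most $(96\lambda^2c)^2$ such triples for each $w$. This proves statement (\ref{paths-count}).
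\end{proof}

\section{Graphs with large $\mu$-graphs} \label{sec:large}

We return to a distance-regular graph $\Gamma$, with $\lambda = b+1$. If $D \geq 3$ then, by Lemma \ref{lemma:basic} (\ref{basic-gram}), the results of Section \ref{sec:cliques} apply to each local graph for any $c \geq \max\{c_2, 12\lambda^3\}$. We first use them to find a $\mu$-graph of small average valency.

\begin{proposition} \label{prop:main}
Assume that $D \geq 3$. Then
	\[ c_2 \leq 162\lambda^4 + 5 \cdot 10^5\,\lambda^5\,\frac{c_2^2}{k}. \]
\end{proposition}

\begin{proof}
Since $c_2 \leq k$, we may assume that $c_2 \geq 12\lambda^3$ and $k \geq 3\lambda^2$. Let $\kappa$ be the least average valency of a $\mu$-graph, and let $v = |\V(\Gamma)|$. Let $\sigma$ be the number of quadruples $(x,z,y,w)$ such that $d(x,z) = 2$, and $y$ and $w$ are adjacent vertices of $\mu(x,z)$.

There are $vkb_1/c_2$ choices for $(x,z)$, each admitting at least $c_2\kappa$ choices for $(y,w)$. So $\sigma \geq vkb_1\kappa$. On the other hand, for fixed $y$ the triples $(x,w,z)$ are exactly those counted by $P([\Gamma(y)])$. Corollary \ref{cor:paths} (\ref{paths-count}) with $c = c_2$ therefore gives
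	\[ \sigma \leq v\left(8\lambda^3kb_1 + 96^2\lambda^4c_2^2k\right). \]
As $b_1 > k/3$, it follows that $\kappa \leq 8\lambda^3 + 3 \cdot 96^2\lambda^4c_2^2/k$. Now Lemma \ref{lemma:dense} yields
	\[ c_2 \leq 18\lambda(\kappa+\lambda) \leq 162\lambda^4 + 54 \cdot 96^2\,\lambda^5\,\frac{c_2^2}{k}, \]
and $54 \cdot 96^2 = 497664$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:c2}]
Suppose first that $D = 2$. Then $b_1 = -(\theta_1+1)(\theta_2+1)$, so $\theta_2 = -\lambda$. If $\lambda$ is an integer then $c_2 \leq 2\lambda^4$ by Theorem \ref{thm:quoted} (\ref{neumaier}). Otherwise $\Gamma$ is a conference graph \cite[Section 1.3]{BCN}, and if it has $v$ vertices then $\lambda = (1+\sqrt{v})/2$ and $c_2 = (v-1)/4 = \lambda(\lambda-1)$. In either case both parts of the theorem hold.

Now let $D \geq 3$, and suppose that $c_2 > 10^7\lambda^6$. Then $k \geq c_2 > 3\lambda^2$, so Corollary \ref{cor:dichotomy} applies. Its first case is excluded by the assumption on $c_2$, and hence $c_2^2/k \leq 5 \cdot 10^4\lambda^6/c_2$. Substituting this in Proposition \ref{prop:main} gives
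	\[ c_2 \leq 162\lambda^4 + \frac{25 \cdot 10^{9}\lambda^{11}}{c_2} \leq 162\lambda^4 + 2500\lambda^5 < 10^7\lambda^6, \]
a contradiction. This proves part (\ref{main:six}).

If $k \geq 10^{13}\lambda^{11}$, then $k \geq 10^6\lambda^5c_2$ by part (\ref{main:six}). Proposition \ref{prop:main} then gives $c_2 \leq 162\lambda^4 + c_2/2$, and part (\ref{main:four}) follows.
\end{proof}

\subsection{The parameters $b_i$ and $\tau_i$}

To prove Theorem \ref{main:tau} we first compare $k - b_i$ with $a_1$.

\begin{lemma} \label{lemma:bi}
Assume that $D \geq 3$, and let $1 \leq i \leq D$. Then
	\[ k - b_i \leq 6i^2(6\lambda)^{2i}(a_1+\lambda). \]
\end{lemma}

\begin{proof}
The inequality is clear if $k < 3\lambda^2$, so assume that $k \geq 3\lambda^2$. Put $\rho := u_1/2$, so that $\theta = 2k\rho$ and $1/(6\lambda) \leq \rho < 1/2$. Put $t_l := k - b_l = a_l + c_l$. Since $t_0 = 0$ and $t_D = k$, there is a least $j$ with $t_j > k\rho^2$, and $1 \leq j \leq D$.

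We claim that $u_l > u_{l+1} \geq \rho u_l > 0$ for $0 \leq l < j$. This is true for $l = 0$. Let $1 \leq l < j$ and suppose that it is true for $l-1$. Then (\ref{eq:recurrence}) gives
	\[ b_lu_{l+1} = (\theta - a_l)u_l - c_lu_{l-1} \geq (\theta - t_l/\rho)\,u_l \geq k\rho u_l \]
and
	\[ b_l(u_l - u_{l+1}) = c_l(u_{l-1} - u_l) + (k-\theta)u_l > 0. \]
As $0 < b_l \leq k$, the claim follows by induction. In particular $u_{l-1} > u_l \geq \rho^l$ for $1 \leq l \leq j$.

Now let $1 \leq l \leq j$ and $d(x,y) = l$. Let $S$ be the set of the $t_l$ neighbours of $y$ at distance $l-1$ or $l$ from $x$, and put
	\[ g := \sum_{w \in S} (\hat{w} - u_1\hat{y}). \]
Then $\langle g, \hat{y} \rangle = 0$ and $\langle g, \hat{x} \rangle \geq t_lu_l(1-u_1)$. Writing $\chi$ for the characteristic vector of $S$ in $\Gamma(y)$, we obtain from Lemma \ref{lemma:basic} (\ref{basic-u2}) and (\ref{basic-gram}) that
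	\[ \|g\|^2 = t_l^2(u_2 - u_1^2) + (u_1-u_2)\,\chi^{\top}H_y\chi \leq \frac{1-u_1}{b}\,t_l(a_1+\lambda). \]
The triangle inequality along a shortest path from $x$ to $y$ gives $\|\hat{x} - \hat{y}\|^2 \leq 2l^2(1-u_1)$. Applying the Cauchy--Schwarz inequality to $g$ and $\hat{x} - \hat{y}$, we conclude that
	\begin{equation} \label{eq:tl}
	t_l \leq \frac{2l^2(a_1+\lambda)}{bu_l^2} \leq 6l^2(6\lambda)^{2l}(a_1+\lambda).
	\end{equation}
This proves the lemma for $i \leq j$. If $i > j$ then $t_i \leq k < t_j/\rho^2 \leq (6\lambda)^2t_j$, and the result follows from (\ref{eq:tl}) with $l = j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:tau}]
Let $s := k/|\theta_D|$, and let $\omega \geq 1$ be the size of a largest clique in some local graph. Then $\omega \leq s$ by Theorem \ref{thm:quoted} (\ref{delsarte}). A graph of diameter at least $3$ is coconnected, so by Theorem \ref{main:c2} we may apply Corollary \ref{cor:paths} (\ref{paths-valency}) to this local graph with $c = 10^7\lambda^6$. This gives
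	\[ a_1 + \lambda \leq 2\lambda\omega + 96 \cdot 10^7\lambda^8 + \lambda \leq 10^9\lambda^8s. \]
Since $i^2 \leq 4^i$, Lemma \ref{lemma:bi} now yields $k - b_i \leq 10^{10}\lambda^8(12\lambda)^{2i}s = f(i,b)\,s$. This proves part (\ref{tau:general}).

Assume that $\Gamma$ is geometric with respect to $\mathcal{C}$, and let $d(x,y) = i$. Each of the $\tau_i$ members of $\mathcal{C}$ which contain $y$ and are at distance $i-1$ from $x$ contains $s$ neighbours of $y$, all within distance $i$ of $x$. No two of these cliques share a neighbour of $y$. Hence $\tau_is \leq k - b_i$, and part (\ref{tau:geometric}) follows from part (\ref{tau:general}).
\end{proof}

\end{document}
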